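\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ques}[lem]{Question}
\newtheorem{conj}[lem]{Conjecture}

\newcommand{\Ry}{Ryj\'a\v{c}ek}

\title{Locally connected graphs with logarithmically many triangles on each edge are weakly pancyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Ry{} conjectured that a connected, locally connected graph has cycles of all lengths from $3$ up to its circumference. We prove this for every graph in which each edge lies in at least $K\log \Delta$ triangles, where $\Delta$ is the maximum degree and $K$ is an absolute constant. The result follows from a theorem with no connectivity assumption: under the same condition on triangles, a graph with a non-isometric cycle of length $k$ also has a cycle of length exactly $k-1$. In particular, a connected graph of this kind has cycles of all lengths from twice its diameter plus one up to its circumference.
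\end{abstract}

\section{Introduction}

Graphs in this paper are finite and, unless called multigraphs, simple. The {\em circumference} $c(G)$ of a graph $G$ is the length of a longest cycle, and $\Delta(G)$ is the maximum degree. A graph is {\em weakly pancyclic} if it has a cycle of each length between those of its shortest and longest cycles, and it is {\em pancyclic} if it has a cycle of each length from $3$ to $|V(G)|$. It is {\em locally connected} if the neighbourhood of each vertex induces a connected graph. A cycle $C$ of $G$ is {\em isometric} if any two of its vertices are as far apart in $G$ as they are in $C$. We call a common neighbour of $u$ and $v$ an {\em apex} of the edge $uv$, and we write $\lambda(G)$ for the least number of apexes of an edge of $G$. Thus each edge lies in at least $\lambda(G)$ triangles.

In a chordal graph, any cycle of length $k \geq 4$ can be shortened to one of length $k-1$, and so Hamiltonian chordal graphs are pancyclic. Hendry \cite{H90} conjectured that in a Hamiltonian chordal graph one can also go the other way, adding a single vertex to any non-Hamiltonian cycle. Lafond and Seamone \cite{LS15} showed that one cannot. It remains to understand how far the shortening property reaches. Every $2$-connected chordal graph is locally connected (see \cite{LS15}), and \Ry{} proposed that local connectivity is all that is needed:

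\begin{conj}[\Ry's Conjecture \cite{R03}]
Every connected, locally connected graph is weakly pancyclic.
\end{conj}

We prove the conjecture for all graphs with $\lambda(G) \geq 10^{12}\ln \Delta(G)$. We do not settle it for graphs with fewer triangles, and we make no attempt to optimize the constant. In Section \ref{shorten}, we show that under this condition on $\lambda(G)$ alone, a non-isometric cycle of length $k$ forces a cycle of length $k-1$. In Section \ref{classes}, we review the known cases of the conjecture, deduce the case just stated, and show which cycle lengths survive when local connectivity is dropped. Section \ref{open} lists some questions that remain.

\section{Shortening a cycle by exactly one}\label{shorten}

This section is devoted to the following result.

\begin{thm}\label{main}
Let $C$ be a non-isometric cycle of length $k$ in a graph $G$. If
$$\lambda(G) \geq 10^{12}\ln \min\{\Delta(G),k\},$$
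then $G$ has a cycle of length $k-1$.
\end{thm}

A large minimum degree is no substitute for the triangles. Zhan \cite{Z26} constructed Hamiltonian graphs of prescribed minimum degree that miss any prescribed number of lengths immediately below their order.

The proof builds on Thomassen's method \cite{T98} for finding a second Hamiltonian cycle, in which the Local Lemma selects a sparse set of vertices and a parity argument reroutes the cycle at those vertices. Rerouting at the cost of some lost vertices was used by Gir\~ao, Kittipassorn and Narayanan \cite{GKN19}. Our task is to hit one exact length, on a cycle that need not be spanning and may have no chords. We reroute $C$ so that it becomes strictly shorter, while protecting enough of it that its length can be recovered one vertex at a time.

The parity argument is a multigraph form of a lemma of Thomassen \cite{T97,T98}, proved by Thomason's lollipop method \cite{T78}. We include the proof because we need one pair of vertices to be exempt from the hypothesis.

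\begin{lem}\label{lollipop}
Let $m \geq 2$ and let $D = h_1a_1b_1h_2a_2b_2\cdots h_ma_mb_mh_1$ be a cycle. Form a multigraph by adding, for each $i \geq 2$ and each $v \in \{a_i,b_i\}$, one new edge from $v$ to a vertex of $\{h_1,\ldots,h_m\}$. Then this multigraph has a Hamiltonian cycle that contains every edge $a_ib_i$ and at least one new edge.
\end{lem}

\begin{proof}
Consider the Hamiltonian paths $Q$ that begin with $h_1a_1b_1h_2$ and contain every edge $a_ib_i$. Such a path alternates between vertices $h_j$ and pairs $\{a_i,b_i\}$, so its last vertex $v$ belongs to a pair with $i \geq 2$. Exactly two edges $e$ at $v$ are not in $Q$. The number of choices of $(Q,e)$ is therefore even.

Suppose that $e = vh_j$ with $j \neq 1$, and let $e'$ be the edge by which $Q$ leaves $h_j$. Then $(Q+e-e',e')$ is another choice of the same kind, and this operation is an involution without fixed points. Hence the number of choices in which $e$ ends at $h_1$ is even as well. Since $a_1$ and $b_1$ have degree $2$, these choices correspond bijectively to the Hamiltonian cycles containing every edge $a_ib_i$. One of these cycles is $D$, and any other uses a new edge.
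\end{proof}

For the rest of the section, suppose that $G$ and $C$ form a counterexample to Theorem \ref{main}. As $C$ is not isometric, $k \geq 4$ and $\Delta(G) \geq 3$. Put
$$\Lambda = \min\{\Delta(G),k\}, \quad h = 4000, \quad s_0 = \lceil 8h\ln\Lambda\rceil, \quad s = 100s_0, \quad q = 10^5.$$
Writing $\lambda = \lambda(G)$, the hypothesis gives
\begin{equation}\label{size}
\lambda \geq (q+1)(s+4).
\end{equation}

Call a cycle {\em short} if its length is less than $k$, and hence at most $k-2$. To {\em insert} an apex $z$ of an edge $uv$ of a cycle, where $z$ is not on the cycle, is to replace $uv$ by $uzv$. An insertion turns a short cycle into a short cycle. By repeated insertions, any short cycle becomes a short cycle that contains all apexes of all its edges; we call such a cycle {\em saturated}. A saturated cycle has at least $\lambda+2$ vertices. Starting from a triangle we see that $k > \lambda$, and so $\Lambda > \lambda \geq 10^{12}$.

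Fix an orientation of $C$. From now on, distances between vertices of $C$ are measured along $C$. For $X \subseteq V(C)$, let $X^{(j)}$ be the set of vertices of $C$ within distance $j$ of $X$. An {\em arc} is a subpath of $C$, which we often identify with its vertex set.

A {\em link} is a chord of $C$, or a path $xzy$ in which $z \notin V(C)$ and $x,y \in V(C)$ are at distance at least $3$. The two ends of a link are {\em linked}. Replacing either arc between linked vertices by their link gives a short cycle. A vertex of $C$ is {\em rich} if it is linked to at least $s$ vertices, and {\em poor} otherwise. It is {\em lonely} if it is linked to no vertex. Let $p$ be the number of poor vertices.

Choose a maximal collection of pairs $(e,t(e))$ in which the $e$ are distinct edges of $C$, the $t(e)$ are distinct vertices outside $C$, and $t(e)$ is an apex of $e$. Call these edges {\em matched}, and let $\mu$ be their number. By maximality, each apex of an unmatched edge of $C$ either lies on $C$ or equals $t(e)$ for some matched edge $e$.

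Poor vertices and matched edges are what allow a cycle to regain length.

\begin{lem}\label{gain}
If a short cycle $Z$ contains $i$ poor vertices and $j$ matched edges, then $|V(C)\setminus V(Z)| > \max\{qi,j\}$.
\end{lem}

\begin{proof}
For each matched edge $e$ of $Z$, insert $t(e)$ unless it is already on $Z$. Then continue to a saturated short cycle $Z'$, and let $X = V(Z')\setminus V(C)$. Since $Z'$ is short and contains $V(Z)$, we have $|V(C)\setminus V(Z)| > |X|$. Clearly $|X| \geq j$.

Let $x$ be a poor vertex of $Z$. It has at least $\lambda$ neighbours on $Z'$ and at most $s+1$ on $C$, so it has at least $\lambda-s-1$ neighbours in $X$. If $z$ is one of them, then every neighbour of $z$ on $C$ is within distance $2$ of $x$ or is linked to $x$. Thus $z$ has at most $s+4$ neighbours on $C$. Double counting and (\ref{size}) give $|X| \geq i(\lambda-s-1)/(s+4) \geq qi$.
\end{proof}

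\begin{lem}\label{link}
There is at least one link.
\end{lem}

\begin{proof}
Suppose not, so that every vertex of $C$ is poor. Some two vertices of $C$ are joined in $G$ by a path shorter than their distance along $C$. Cutting this path at its vertices on $C$, we find a path $Q$ with the same property and with no internal vertex on $C$. Together with the longer arc between its ends, $Q$ forms a short cycle that contains more than half of the vertices of $C$. This contradicts Lemma \ref{gain}.
\end{proof}

We next choose candidates for the places at which $C$ will be rerouted. We use the Local Lemma \cite{EL75} in the following form: if each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $d$ others, where $d \geq 1$ and $4\rho d \leq 1$, then with positive probability none of the events occurs.

\begin{lem}\label{sparse}
There are $h$ pairwise disjoint sets $Y_1,\ldots,Y_h$ of non-lonely vertices of $C$ such that, for each $i$,
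\begin{compactenum}[(a)]
\item distinct vertices of $Y_i$ are at distance at least $20$;
\item every rich vertex is linked to a vertex of $Y_i$;
\item every unmatched edge of $C$ has an apex that either lies in $Y_i$ or equals $t(e)$ for a matched edge $e$ with an end in $Y_i$.
\end{compactenum}
\end{lem}

\begin{proof}
For each rich vertex $x$, form a list of the vertices linked to $x$, and call $x$ its owner.

We also form a list for each unmatched edge $f$ of $C$, whose owner is the first end $u$ of $f$. Define the {\em foot} of an apex $z$ of $f$ to be $z$ if $z \in V(C)$, and the first end of $e$ if $z = t(e)$. A vertex is the foot of at most two apexes, so there are at least $\lambda/2$ different feet. The list consists of the feet at distance at least $3$ from $u$. There are at least $\lambda/2-5 \geq s$ of these, and each is linked to $u$.

Thus every list has at least $s$ members, all linked to its owner. Greedily reduce each list to $s_0$ members at pairwise distance at least $39$. This is possible because each choice rules out at most $77$ vertices. A vertex owns at most two lists and is linked to at most $\min\{\Delta(G)^2,k\} \leq \Lambda^2$ vertices, so each vertex belongs to at most $2\Lambda^2$ lists.

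Colour the vertices of $C$ independently and uniformly with colours $1,\ldots,h$. Let $Y_i$ consist of the non-lonely vertices of colour $i$ that have no other vertex of colour $i$ within distance $19$. Then (a) holds, and (b) and (c) hold provided that every list meets every $Y_i$.

A member of a list $L$ lies in $Y_i$ with probability at least $\frac1h(1-\frac{38}{h}) \geq \frac1{2h}$, and these events are independent for different members of $L$. The probability that $L$ misses some $Y_i$ is therefore at most
$$he^{-s_0/(2h)} \leq h\Lambda^{-4}.$$
This event depends only on the colours in $L^{(19)}$. It is mutually independent of the corresponding events for the lists disjoint from $L^{(38)}$, and at most $77s_0\cdot 2\Lambda^2 \leq 154\Lambda^3$ lists meet $L^{(38)}$. Since $4\cdot154h < \Lambda$, the Local Lemma applies.
\end{proof}

By Lemma \ref{link}, at least two vertices are not lonely. The non-lonely vertices divide $C$ into edge-disjoint arcs, which we call {\em stretches}. So a stretch has two distinct non-lonely ends, and its internal vertices are lonely. Its {\em weight} is the number of poor vertices it contains. The weights of all stretches add up to at least $p$. We now select the stretches that will be protected during the rerouting.

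\begin{lem}\label{protect}
There are a set $Y \in \{Y_1,\ldots,Y_h\}$, a family $\mathcal{A}$ of stretches of positive weight, and a set $T \subseteq V(C)$ with $|T| \leq 2p$, such that
\begin{compactenum}[(i)]
\item at most $\mu/500$ vertices of $Y$ are within distance $1$ of an end of a matched edge;
\item the total weight of $\mathcal{A}$ is at least $p/200$;
\item the members of $\mathcal{A}$ are at distance at least $6$ from each other and at least $4$ from $Y \cup T$;
\item if $|\mathcal{A}| \geq 2$, then each end of each member of $\mathcal{A}$ is linked to a vertex of $T$.
\end{compactenum}
\end{lem}

\begin{proof}
We first find $T$ and a family $\mathcal{A}_0$ of total weight at least $p/100$ that satisfy (iii) and (iv), apart from the condition involving $Y$. If $p = 0$, take both to be empty. If $p>0$ and some stretch has weight at least $p/100$, let $\mathcal{A}_0$ consist of that stretch and let $T = \emptyset$.

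In the remaining case every stretch has weight less than $p/100$, and some stretch has positive weight, so $p > 100$. For any stretch $A$, the set $A^{(3)}$ is then an arc with fewer than $p/100+8 < p/10$ vertices. No end $x$ of $A$ is linked to a vertex $y \in A^{(3)}$. Otherwise, replacing the part of this arc between $x$ and $y$ by the link would give a short cycle missing fewer than $p/10$ vertices of $C$. That cycle would contain more than $9p/10$ poor vertices, contrary to Lemma \ref{gain}.

For each end of each stretch $A$ of positive weight, choose a vertex linked to it, and call this vertex a {\em target} of $A$. We have just seen that $A$ is at distance at least $4$ from its own targets. On the stretches of positive weight, draw an arrow from $A$ to $A' \neq A$ if $A'$ is within distance $5$ of $A$ or within distance $3$ of a target of $A$. Stretches are edge-disjoint, so at most $12+2\cdot 8 = 28$ arrows leave each stretch. The underlying graph is thus $56$-degenerate and has a proper $57$-colouring. Let $\mathcal{A}_0$ be a colour class of greatest weight, and let $T$ be the set of targets of its members. The weight of $\mathcal{A}_0$ is at least $p/57$. Its members are disjoint and each contains a poor vertex, so $|T| \leq 2p$.

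It remains to choose $Y$. For each matched edge, exactly four vertices are within distance $1$ of one of its ends. As the $Y_i$ are disjoint, fewer than $2000$ of them violate (i). For each stretch $A$, the set $A^{(3)}$ has at most $8$ non-lonely vertices and so meets at most $8$ of the $Y_i$. Hence there are fewer than $16$ indices $i$ for which the stretches $A \in \mathcal{A}_0$ with $A^{(3)} \cap Y_i \neq \emptyset$ carry more than half of the weight of $\mathcal{A}_0$. Choose $Y = Y_i$ with $i$ in neither of these exceptional sets, and let $\mathcal{A} = \{A \in \mathcal{A}_0 : A^{(3)} \cap Y = \emptyset\}$.
\end{proof}

Fix such $Y$, $\mathcal{A}$ and $T$. Let $B_0$ consist of the poor vertices, the vertices of $T$, and the vertices of $Y$ counted in (i). Define
$$B = B_0 \cup \big(Y \cap B_0^{(19)}\big), \qquad U = B^{(6)}, \qquad Y_0 = Y \setminus B.$$
By Lemma \ref{sparse}(a) we have $|B| \leq 3|B_0|$, and so
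\begin{equation}\label{zone}
|U| \leq 39|B_0| \leq 39\Big(3p+\frac{\mu}{500}\Big) \leq 117p+\frac{\mu}{12}.
\end{equation}
Each vertex of $Y_0$ is at distance at least $20$ from $B$ and from the rest of $Y_0$. No matched edge has an end in $Y_0^{(1)}$. We will be able to afford the loss of $U$, whereas near $Y_0$ the rerouting has to be nearly free of loss.

A {\em piece} is either a member of $\mathcal{A}$ or a component of $C-(U \cup Y_0^{(1)})$; pieces of the second kind are {\em ordinary}. The set $U \cup Y_0^{(1)}$ is nonempty: it contains all poor vertices and all of $Y$, and $Y \neq \emptyset$ if there is a rich vertex. Hence every piece is an arc. We regard each piece as having two ends, one facing each way along $C$, even when it is a single vertex. All vertices of ordinary pieces are rich.

\begin{lem}\label{reroute}
There is a short cycle that contains every piece as a subpath and misses at most $2|U|$ vertices of $C$.
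\end{lem}

\begin{proof}
Let $m$ be the number of pieces. If $p = 0$, then $B \subseteq Y$, and $|Y| \geq 2$ by Lemma \ref{sparse}(b). It follows that $m = |Y| \geq 2$. If $p > 0$, then $\mathcal{A} \neq \emptyset$. So $m < 2$ only if $\mathcal{A}$ consists of a single stretch $A$ and there is no ordinary piece, in which case $U = V(C)$. In this case take any link. Its ends are not internal vertices of $A$, so one of the two arcs between them contains $A$. That arc and the link form the required cycle. From now on, assume that $m \geq 2$.

\medskip\noindent{\em Margins and hubs.}
Call an end of a piece {\em narrow} if the next vertex beyond it along $C$ lies in $Y_0^{(1)}$, and {\em wide} otherwise. The {\em margin} of a narrow end is that next vertex. The margin of a wide end consists of the next two vertices.

We claim that, on walking away from any end, we pass through its margin and then reach a vertex that lies in no piece and no margin. For a narrow end, this vertex belongs to $Y_0$. For wide ends, we compare distances from $B$:
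\begin{compactitem}
\item ordinary pieces are at distance at least $7$ from $B$;
\item the three vertices following a wide end of an ordinary piece are at distance exactly $6$, $5$ and $4$ from $B$;
\item each vertex of a stretch $A \in \mathcal{A}$ is within distance $1$ of a poor vertex, so $A$ and its margins lie in $B^{(3)}$, and $A^{(3)} \subseteq B^{(4)}$.
\end{compactitem}
Since each $A \in \mathcal{A}$ is at distance at least $6$ from every other piece, the claim follows. Thus between consecutive pieces we find a margin, a nonempty arc, and another margin. Call these $m$ arcs {\em hubs}.

Wide margins lie in $U$, and each hub either lies in $U$ or is a single vertex of $Y_0$. By (iii) and the distances above, each vertex of $(Y \cup T) \cap B$ lies in a hub together with both of its neighbours on $C$. Hence every vertex of $Y \cup T$ lies in a hub, and so does every matched edge with an end in $Y$.

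\medskip\noindent{\em New connections.}
The {\em old connection} of an end is the arc from that end, through its margin, to the first vertex of the adjacent hub. Designate one piece as exempt, choosing the member of $\mathcal{A}$ if $|\mathcal{A}| = 1$. Give each end $x$ of every other piece a {\em new connection}, which is an edge $xz$ chosen as follows.
\begin{compactitem}
\item If $x$ is wide, then it is linked to a vertex of $Y \cup T$, by Lemma \ref{sparse}(b) or Lemma \ref{protect}(iv). Let $xz$ be the first edge of such a link.
\item If $x$ is narrow with margin $x'$, then $xx'$ is unmatched. Let $z$ be an apex of $xx'$ given by Lemma \ref{sparse}(c).
\end{compactitem}
Each vertex $z$ chosen in this way either lies in a hub, or lies outside $C$ and has a neighbour in a hub. Assign each $z$ of the latter kind to exactly one hub. If $z = t(e)$ for an edge $e$ lying in a hub, use that hub; otherwise use any hub containing a neighbour of $z$. Note that the first rule applies whenever $z$ was chosen for a narrow end. We say that $xz$ leads to the hub that contains $z$ or to which $z$ is assigned.

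Apply Lemma \ref{lollipop}, with the hubs as the vertices $h_i$, the ends of the pieces as the pairs $\{a_i,b_i\}$, and the exempt piece as $\{a_1,b_1\}$. We obtain a cyclic sequence in which all pieces and all hubs alternate, and each end is joined to the hub next to it by its old or its new connection. Let $n_1$ and $n_2$ be the numbers of narrow and wide ends that use their new connections. Then $n_1+n_2 \geq 1$.

\medskip\noindent{\em Passing through a hub.}
Let $H$ be a hub, and suppose that the two connections used at $H$ arrive at the vertices $a$ and $b$. Let $w(H)$ be the number of these two connections that are new connections of wide ends. We find a path $R_H$ from $a$ to $b$, with all vertices in $H \cup \{a,b\}$, such that
\begin{equation}\label{pass}
|V(R_H)| \leq |H|+w(H).
\end{equation}
If $a = b$, take the one-vertex path. Otherwise, let $N_a = \{a\}$ if $a \in H$, and let $N_a$ be the set of neighbours of $a$ in $H$ if $a \notin H$. Define $N_b$ in the same way. Let $R$ be a shortest subarc of $H$ from $N_a$ to $N_b$, and form $R_H$ by attaching to $R$ whichever of $a,b$ lie outside $C$. By minimality, $R$ contains exactly one vertex of $N_a$ and exactly one of $N_b$.

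An attached vertex that comes from a wide end is counted by $w(H)$. If an attached vertex comes from a narrow end, then it equals $t(e)$ for an edge $e$ of $H$, and $R$ misses an end of $e$. Suppose that both $a$ and $b$ are of this kind, say $a = t(e)$ and $b = t(f)$, where $e \neq f$. If $e$ and $f$ are disjoint, then $R$ misses an end of each. If they share a vertex, then $R$ is a single vertex and $|H| \geq 3$. Either way $R$ misses two vertices of $H$. This proves (\ref{pass}).

\medskip\noindent{\em The new cycle.}
The paths $R_H$ are pairwise disjoint, because no vertex is assigned to two hubs. Together with the pieces and the connections used, they form a cycle $Z_0$ of $G$. This cycle avoids the margin of every end that uses its new connection. By (\ref{pass}), its length is at most
$$k-n_1-2n_2+n_2 < k.$$
If a narrow end $x$ uses its new connection $xz$, then its margin $x'$ is an apex of $xz$. Insert all these margins, and call the resulting cycle $Z$. It is short and contains every piece.

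A vertex of $C$ missed by $Z$ now lies in $U$ or in $Y_0$. If $y \in Y_0$ is missed, then both connections used at the hub $\{y\}$ arrive at one vertex outside $C$. This hub has no edge, so they both come from wide ends. There are at most $|U|/2$ wide ends, since their margins are disjoint pairs of vertices of $U$. Hence $Z$ misses at most $|U|+|U|/4$ vertices of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the cycle given by Lemma \ref{reroute}. It contains the members of $\mathcal{A}$, which are disjoint, so it has at least $p/200$ poor vertices. Every matched edge with no end in $U$ lies in an ordinary piece, so $Z$ has at least $\mu-2|U|$ matched edges. Lemma \ref{gain} gives
$$2|U| > \frac{qp}{200} = 500p \qquad\text{and}\qquad 2|U| > \mu-2|U|.$$
Thus $|U|>0$, $p < |U|/250$ and $\mu < 4|U|$. Substituting in (\ref{zone}), we obtain
$$|U| < \Big(\frac{117}{250}+\frac13\Big)|U| < |U|,$$
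a contradiction.
\end{proof}

\section{Graphs which are weakly pancyclic}\label{classes}

Before applying Theorem \ref{main}, we recall some cases of \Ry's Conjecture from the literature. A connected, locally connected graph is weakly pancyclic when it
\begin{compactitem}
\item is chordal (see \cite{LS15}),
\item is claw-free, by Clark's strengthening \cite{C81} of a theorem of Oberly and Sumner \cite{OS79},
\item has maximum degree at most $5$ \cite{AFOW16},
\item has maximum degree at most $6$, and each of its neighbourhoods induces a graph of diameter at most $2$ \cite{BNO15}, or
\item has all of its neighbourhoods satisfying Dirac's condition, or all of them satisfying Ore's condition \cite{BRS15}.
\end{compactitem}
The last of these results, due to Brause, Rautenbach and Schiermeyer, is the closest to ours. For a $\Delta$-regular graph, the local Dirac condition says that $\lambda(G) \geq \Delta/2$. We reduce this requirement from linear to logarithmic in $\Delta$.

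\subsection{Locally connected graphs}

We work with a weaker form of connectivity. A connected graph on at least three vertices is {\em triangularly connected} if any two of its edges can be joined by a sequence of edges in which consecutive members lie in a common triangle.

\begin{prop}\label{local}
Every connected, locally connected graph on at least three vertices is triangularly connected.
\end{prop}

\begin{proof}
Two edges $vx$ and $vy$ are joined by the sequence of edges $vz$, where $z$ runs along a path from $x$ to $y$ in the neighbourhood of $v$. The general case follows because the graph is connected.
\end{proof}

The next lemma deals with the isometric cycles, which Theorem \ref{main} leaves out.

\begin{lem}\label{far}
If a triangularly connected graph has two vertices at distance $d \geq 2$, then it has cycles of all lengths from $3$ to $2d$.
\end{lem}

\begin{proof}
Let $u$ and $v$ be the two vertices, and fix an edge $e_0$ at $u$. For an edge $e$, let $f(e)$ be the least length of a cycle containing both $e_0$ and $e$, or $\infty$ if there is none. Then $f(e_0) = 3$.

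We claim that $f(xz) \leq f(xy)+1$ for every triangle $xyz$. If $xy = e_0$, the triangle itself shows this. Otherwise we may assume that $f(xy)$ is finite, and take a cycle $Z$ of this length through $e_0$ and $xy$. If $z \notin V(Z)$, replace $xy$ by $xzy$. If $z \in V(Z)$, then $xz$ is an edge or a chord of $Z$, and a chord forms a shorter cycle with the side of $Z$ that contains $e_0$. This proves the claim.

Now follow a sequence of edges from $e_0$ to an edge at $v$, with consecutive members in a common triangle. Along it, $f$ starts at $3$, rises by at most $1$ at each step, and finishes at a value of at least $2d$. So it takes every value from $3$ to $2d$.
\end{proof}

\begin{thm}\label{ryjacek}
Let $G$ be a triangularly connected graph with
$$\lambda(G) \geq 10^{12}\ln\min\{\Delta(G),c(G)\}.$$
Then $G$ has cycles of all lengths from $3$ to $c(G)$. In particular, \Ry's Conjecture holds for every graph with $\lambda(G) \geq 10^{12}\ln\Delta(G)$.
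\end{thm}

\begin{proof}
It is enough to show that a cycle $C$ of length $k \geq 4$ forces a cycle of length $k-1$. If $C$ is not isometric, apply Theorem \ref{main}. If it is, then $G$ has two vertices at distance $\lfloor k/2\rfloor \geq 2$, and Lemma \ref{far} applies because $2\lfloor k/2\rfloor \geq k-1$. The last assertion follows from Proposition \ref{local}.
\end{proof}

A graph is {\em locally $t$-connected} if each neighbourhood induces a $t$-connected graph. Such a graph has $\lambda(G) \geq t$, which gives the following.

\begin{cor}
Let $G$ be a connected, locally $t$-connected graph on at least three vertices, where $t \geq 10^{12}\ln\Delta(G)$. Then $G$ is weakly pancyclic, and it is pancyclic if and only if it is Hamiltonian.
\end{cor}

\subsection{Graphs which need not be locally connected}

Without local connectivity, some cycle lengths may be missing. Theorem \ref{main} shows that they all lie below the length of a longest isometric cycle.

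\begin{thm}\label{general}
Let $G$ be a connected graph on $n \geq 3$ vertices with diameter $d$, and suppose that $\lambda = \lambda(G) \geq 10^{12}\ln\Delta(G)$. Let $3 \leq \ell \leq c(G)$. Then $G$ has a cycle of length $\ell$ in each of the following cases:
\begin{compactenum}[(a)]
\item $\ell \geq 2d+1$;
\item $\ell \geq 2n/\lambda$;
\item $G$ has no induced cycle of length greater than $\lambda+3$.
\end{compactenum}
\end{thm}

\begin{proof}
Starting with a triangle and inserting apexes, we obtain cycles of all lengths from $3$ to $\lambda+2$. Suppose that $G$ has no cycle of length $\ell$, and let $C$ be a shortest cycle of length $k > \ell$. Then $k \geq \lambda+4$, and $G$ has no cycle of length $k-1$. By Theorem \ref{main}, $C$ is isometric. This gives $\ell < k \leq 2d+1$, which rules out (a). Isometric cycles are induced, which rules out (c).

Since $C$ is induced, all apexes of its edges lie outside $C$. The neighbours on $C$ of an outside vertex are pairwise within distance $2$ along $C$. As $k \geq 7$, they lie among three consecutive vertices, so the outside vertex is an apex of at most two edges of $C$. Hence $n \geq k\lambda/2 > \ell\lambda/2$, which rules out (b).
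\end{proof}

Some condition of this kind is necessary. Take a cycle of length $m$, and for each of its edges add $\lambda$ new vertices that form a clique with the two ends of the edge. The resulting graph is Hamiltonian and has $n = m(\lambda+1)$ vertices. Each edge lies in exactly $\lambda$ triangles, and the maximum degree is $2\lambda+2$. However, no cycle has length strictly between $\lambda+2$ and $m$. Taking $\lambda$ large and $m$ larger still, we see that triangular connectivity cannot be omitted from Theorem \ref{ryjacek}. The diameter is at most $m/2+2$, so the example also shows that (a) is sharp up to an additive constant and (b) up to a factor of about $2$.

\section{Future work}\label{open}

The logarithm enters our argument only in Lemma \ref{sparse}, where one vertex may belong to many lists. Every other step would work with a constant number of triangles on each edge.

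\begin{ques}
Is there a constant $\lambda_0$ such that every graph with $\lambda(G) \geq \lambda_0$ and a non-isometric cycle of length $k$ has a cycle of length $k-1$?
\end{ques}

A positive answer would prove \Ry's Conjecture for all locally $\lambda_0$-connected graphs. The full conjecture allows edges that lie in just one triangle, and for such graphs Lemma \ref{gain} no longer repays the vertices lost in rerouting. A first test is the case of a spanning cycle.

\begin{ques}
If $G$ is a Hamiltonian graph on $n \geq 4$ vertices and each edge of $G$ lies in a triangle, must $G$ have a cycle of length $n-1$?
\end{ques}

Finally, we used local connectivity only through Proposition \ref{local}. This suggests a stronger form of \Ry's Conjecture.

\begin{ques}
Is every triangularly connected graph weakly pancyclic?
\end{ques}

\end{document}
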